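\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{hyperref}
\bibpunct{(}{)}{;}{a}{,}{,}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\CC}{{\bf C}}
\newcommand{\E}{{\bf E}}
\newcommand{\bP}{{\bf P}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\one}[1]{{\bf 1}(#1)}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{How many large complementary components\\ does planar Brownian motion have?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R(1),R(2),\dots$ be the out-radii of the bounded complementary components of a planar Brownian path of unit duration. Holden, Nacu, Peres and Salisbury proved that $\E[\sum_i R(i)^2(1+|\log R(i)|)^\theta]<\infty$ for every $\theta<1$. We give a short and elementary proof, by showing directly that the expected number of components of out-radius greater than $\eta$ is $O(\eta^{-2}|\log\eta|^{-2})$. The argument needs no estimate on the area of a component. We also show that the weight $(1+|\log R(i)|)^\theta$ in the theorem can be replaced by $|\log R(i)|^\theta$ exactly when $\theta>-1$.
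\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be a standard Brownian motion in $\CC$ with $W(0)=0$. The open set $\CC-W([0,1])$ has one unbounded component, and we list the others as $A(1),A(2),\dots$. The out-radius of a bounded set is the least radius of a closed disk that contains it, and we write $R(i)$ for the out-radius of $A(i)$. The areas of the sets $A(i)$ are summable. The squares $R(i)^2$ could fail to be summable if many components were long and thin. The following theorem of \citet*{hnps} rules this out, and our purpose is to give a simple proof of it.

\begin{Theorem}\label{thm:main}
For every $\theta<1$,
\begin{equation}\label{eq:main}
\E\left[\sum_{i}R(i)^2\,(1+|\log R(i)|)^\theta\right]<\infty.
\end{equation}
In particular, for $0\le\theta<1$,
\begin{equation}\label{eq:literal}
\E\left[\sum_{i}R(i)^2\,|\log R(i)|^\theta\right]<\infty.
\end{equation}
\end{Theorem}

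Theorem 1.1 of \citet{hnps} is displayed in the form \eqref{eq:literal} for all $\theta<1$, while its proof establishes \eqref{eq:main}. For negative $\theta$ the two forms differ, because $|\log r|^\theta$ has a singularity at $r=1$. This has no bearing on small components, but for completeness we settle that case too.

\begin{Proposition}\label{prop:neg}
The bound \eqref{eq:literal} holds for $-1<\theta<0$ and fails for $\theta\le-1$.
\end{Proposition}

The components were first counted by area. Refining work of \citet{mount}, \citet{legall} found that the number of components with area at least $u$ is a.s.\ asymptotic to $2\pi u^{-1}|\log u|^{-2}$ as $u\to0$, and \citet{werner} showed that their shapes have a limiting empirical distribution. \citet{hnps} deduced from these two results that the sum in \eqref{eq:literal} is a.s.\ infinite for $\theta=1$, even with in-radii in place of out-radii. More recently, \citet{gu-a,gu-b} obtained laws of large numbers for the count by in-radius and for the holes of the Wiener sausage.

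The case $\theta=0$ of Theorem \ref{thm:main} answered a question of Bishop. The only earlier proof we know of is the original one. It writes the sum as an integral over the plane by spreading the $i$th term uniformly over $A(i)$. The integrand then contains the inverse area of a component, and most of the work goes into showing that a component which crosses an annulus is unlikely to have small area. This involves conditioned Brownian motions in domains with rough boundary, Beurling's projection theorem and estimates on Riemann maps. An inverse-area identity also underlies the proof of square summability for conformal loop ensembles in \citet{abrw}; see \citet{dm} for another treatment of that problem.

We spread the $i$th term over a small disk centered at a boundary point of $A(i)$ instead. The area of this disk is known, so it only remains to count components. Theorem \ref{thm:main} will follow from the next estimate, in which the cubic weight serves only to take care of the very large components.

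\begin{Proposition}\label{prop:count}
Let $\tau$ be an exponential time of mean one, independent of $W$, and let $\wt R(1),\wt R(2),\dots$ be the out-radii of the bounded components of $\CC-W([0,\tau])$. There is a constant $C$ such that for $0<\eta\le1/2$,
\begin{equation*}
\E\left[\sum_i (1+\wt R(i))^3\,\one{\wt R(i)>\eta}\right]\le\frac{C}{\eta^2|\log\eta|^2}.
\end{equation*}
\end{Proposition}

By Le Gall's theorem, the order of this bound cannot be improved. The proof, in Section \ref{sec:count}, runs as follows. A component of out-radius greater than $\eta$ crosses every annulus with radii $\eta/3$ and $\eta$ whose center is close to its boundary. If $W$ visits the middle circle of such an annulus $n$ times, then at most $2n$ components cross the annulus, and none does if one of the visits closes a loop around the center. So an annulus contributes only if $W$ reaches it and then, after a few visits, never returns. Reaching it and never returning each cost a factor $|\log\eta|^{-1}$. The classical formula behind these two factors is proved in the appendix. Section \ref{sec:neg} contains the proof of Proposition \ref{prop:neg} and is not used for Theorem \ref{thm:main}.

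Several ingredients come from \citet{hnps}, although we rely on none of the results of that paper. The exponential time is used there, and the two logarithmic factors appear in Lemmas 2.9 and 2.10 (in the arXiv numbering). The proof of Lemma 2.5 there observes, for a slit annulus, that the number of crossing components is at most linear in the number of visits, and that the chance of there being one decays geometrically. What is new here is that such observations already prove the theorem. We bypass the inverse-area estimate, Proposition 2.1 there, and do not recover it. Controlling a random curve through annulus crossings is a familiar method; see \citet{ab}.

{\bf Notation.}
The open disk of center $z$ and radius $r$ is $B(z,r)$. Under $\bP_x$ and $\E_x$ the Brownian motion starts from $x$. We write $X\preceq Y$ or $Y\succeq X$ when $X\le CY$ for a constant $C$ that depends at most on $\theta$. A path \emph{closes a loop around} $z$ if its restriction to some time interval is a closed curve with nonzero winding number about $z$. Finally, we set
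\begin{equation}\label{eq:g}
g(r)=\int_0^\infty \frac{1}{2\pi t}\,e^{-t-r^2/(2t)}\,dt,\qquad r>0,
\end{equation}
so that $z\mapsto g(|z|)$ is the probability density of $W(\tau)$.

The passage from the count to the theorem is a sum over dyadic scales.

\begin{proof}[Proof of Theorem \ref{thm:main} from Proposition \ref{prop:count}]
The left side of \eqref{eq:main} increases with $\theta$, so assume $0\le\theta<1$. For $k\ge1$ let $\phi_k(r)=(1+r)^3\,\one{r>2^{-k}}$. By Brownian scaling the families $\{\wt R(i)\}$ and $\{\sqrt\tau R(i)\}$ have the same law. Since $\phi_k$ is nondecreasing, Proposition \ref{prop:count} gives
\begin{equation}\label{eq:transfer}
\bP[\tau\ge1]\cdot\E\Big[\sum_i\phi_k(R(i))\Big]\le\E\Big[\sum_i\phi_k(\wt R(i))\Big]\preceq 4^kk^{-2}.
\end{equation}
For all $r>0$ we have $r^2(1+|\log r|)^\theta\preceq\sum_{k\ge1}4^{-k}k^\theta\phi_k(r)$, as one sees by keeping only the first nonzero term on the right. Hence the left side of \eqref{eq:main} is $\preceq\sum_{k\ge1}k^{\theta-2}<\infty$.
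\end{proof}

\section{Estimates on the number of Brownian components}\label{sec:count}

We now prove Proposition \ref{prop:count}. Fix $0<\eps\le1/6$. For $z\in\CC$ consider the closed annulus and its middle circle
\[
V_z=\{x:\eps\le|x-z|\le3\eps\},\qquad \Gamma_z=\{x:|x-z|=2\eps\}.
\]
A {\bf crossing} of $V_z$ is a path in $V_z$ that joins its two boundary circles. If $W([0,\tau])$ meets $\Gamma_z$, let $M_z$ be the number of components of $V_z-W([0,\tau])$ that contain a crossing. Otherwise let $M_z=0$. Proposition \ref{prop:count} is obtained by integrating the following bound over $z$. Only the first moment is needed for that; the second costs nothing more and is used in Section \ref{sec:neg}.

\begin{Proposition}\label{prop:annulus}
For $|z|>2\eps$,
\begin{equation*}
\E[M_z]\le\E[M_z^2]\preceq\frac{g(|z|)}{|\log\eps|^2}.
\end{equation*}
\end{Proposition}

We start with a deterministic lemma. It uses the theta curve theorem \citep[Lemma 64.1]{munkres}: if three simple arcs in the sphere have the same two endpoints and are otherwise disjoint, then the boundary of each complementary component of their union consists of two of the three arcs.

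\begin{Lemma}\label{lem:top}
Let $K\subset\CC$ be a compact set that meets $\Gamma_z$. Suppose that $K\cap\Gamma_z$ is covered by connected subsets $P_1,\dots,P_n$ of $K\cap V_z$. Then at most $2n$ components of $V_z-K$ contain a crossing.
\end{Lemma}

\begin{proof}
Let $G$ be such a component. It is arcwise connected and meets $\Gamma_z$. Follow $\Gamma_z$ from a point of $G$ until first reaching $K$. The point reached lies in some $P_k$, and we assign $G$ to one such $k$.

Suppose three components $G_1,G_2,G_3$ are assigned to the same $k$. Choose a simple crossing $\gamma_j$ in each $G_j$, and extend it radially inward to $z$ and outward to $\infty$. This gives three arcs from $z$ to $\infty$ as in the theta curve theorem. There is a path from $\gamma_j$ to $P_k$ which lies in $G_j$ except for its final point. Let $\beta_j$ be the part of this path strictly after its last visit to $\gamma_j$. The set $P_k\cup\beta_1\cup\beta_2\cup\beta_3$ is connected and lies in $V_z-(\gamma_1\cup\gamma_2\cup\gamma_3)$, so it lies in a single complementary component of the three arcs. But its closure meets each of $\gamma_1,\gamma_2,\gamma_3$, contrary to the theta curve theorem. Hence each $k$ receives at most two components.
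\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:annulus}]
Let $W$ run for all time. Put $S'_0=0$ and, for $k\ge1$,
\[
S_k=\inf\{t\ge S'_{k-1}:W(t)\in\Gamma_z\},\qquad S'_k=\inf\{t\ge S_k:W(t)\in\partial V_z\}.
\]
These stopping times are a.s.\ finite and increase to infinity. Let $n$ be the number of $k$ with $S_k\le\tau$. Every time at which $W$ is on $\Gamma_z$ belongs to some interval $[S_k,S'_k]$. So Lemma \ref{lem:top}, with $K=W([0,\tau])$ and $P_k=W([S_k,S'_k\wedge\tau])$, gives $M_z\le2n$. This also holds when $n=0$, by the definition of $M_z$.

Let $E_k$ be the event that $W$ does not close a loop around $z$ during $[S_k,S'_k]$. A loop around $z$ in $V_z$ meets every crossing. Thus if $n=k$ and $M_z\neq0$, then $E_1,\dots,E_{k-1}$ all occur. Moreover,
\[
\bP[n=k\mid W]=e^{-S_k}-e^{-S_{k+1}}\le e^{-S_1}\big(1-e^{-(S_{k+1}-S_k)}\big).
\]
By the strong Markov property and rotational symmetry about $z$, the pairs $(\one{E_k},\,S_{k+1}-S_k)$, $k\geq 1$, are i.i.d.\ and independent of $S_1$. Therefore
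\begin{equation}\label{eq:renewal}
\E[M_z^2]\le\sum_{k=1}^\infty(2k)^2\,h\,q^{k-1}p,
\qquad\text{where}\quad
h=\E[e^{-S_1}],\quad q=\bP[E_1],\quad p=\E[1-e^{-(S_2-S_1)}].
\end{equation}

By scaling, $q$ is an absolute constant, and $q<1$ by the support theorem (see the appendix). By Lemma \ref{lem:green},
\[
h=\frac{g(|z|)}{g(2\eps)}\preceq\frac{g(|z|)}{|\log\eps|}.
\]
To bound $p$, let $U$ be the time $W$ takes after $S_1$ to reach the outer circle of $V_z$, and let $U'$ be the further time it takes to return to $\Gamma_z$. Then $S_2-S_1\le U+U'$, and $\E[U]=5\eps^2/2$ because $|W(t)-z|^2-2t$ is a martingale. By Lemma \ref{lem:green} again,
\[
p\le\E[U]+\E[1-e^{-U'}]=\frac{5\eps^2}{2}+\frac{g(2\eps)-g(3\eps)}{g(2\eps)}\preceq\frac1{|\log\eps|}.
\]
Inserting these bounds in \eqref{eq:renewal} completes the proof, since $M_z$ is an integer and so $M_z\le M_z^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
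Take $\eps=\eta/3$ and $K=W([0,\tau])$. Let $A$ be a bounded component of $\CC-K$ with out-radius $R>3\eps$, and let $a$ be a point of $\overline A$ farthest from the origin. Then $a\in\partial A\subset K$ and $|a|\ge R$. Every $z\in B(a,\eps)$ has the following three properties.
\begin{itemize}
\item We have $|z|>R-\eps$, and hence $|z|>2\eps$ and $R\le2|z|$.
\item The set $K$ meets $\Gamma_z$, since it is connected and contains the point $0$ outside $\Gamma_z$ and the point $a$ inside.
\item The set $A$ contains a crossing of $V_z$, since it is path connected, meets $B(z,\eps)$, and is not contained in the closure of $B(z,3\eps)$.
\end{itemize}
So $A$ contains one of the components counted by $M_z$, for all $z$ in a disk of area $\pi\eps^2$. As distinct components $A$ are disjoint, summing over them gives
\begin{equation}\label{eq:spread}
\pi\eps^2\sum_i(1+\wt R(i))^3\,\one{\wt R(i)>3\eps}\le\int_{|z|>2\eps}(1+2|z|)^3M_z\,dz.
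\end{equation}
By Proposition \ref{prop:annulus}, the expectation of the right side is
\[
\preceq\frac1{|\log\eps|^2}\int_\CC(1+2|z|)^3g(|z|)\,dz=\frac{\E[(1+2|W(\tau)|)^3]}{|\log\eps|^2}\preceq\frac1{|\log\eta|^2}.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Estimates on components with out-radius close to one}\label{sec:neg}

Here we prove Proposition \ref{prop:neg}. Fix $\theta<0$ and let $f(r)=|\log r|^\theta\,\one{1/2<r<2}$, with $f(1)=\infty$. Let $F(t)$ be the sum of $f$ over the out-radii of the bounded components of $\CC-W([0,t])$. By \eqref{eq:main}, the bound \eqref{eq:literal} is equivalent to $\E[F(1)]<\infty$. By scaling, $F(t)$ has the law of $\sum_if(\sqrt t\,R(i))$, so averaging over $t$ amounts to integrating $f$. We will compare $F(1)$ with such averages. We first check that they are finite when $f$ is integrable.

\begin{Lemma}\label{lem:average}
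Let $-1<\theta<0$ and $I=\int_0^2F(t)\,dt$. Then $\E[I^b]<\infty$ for some $b>1$.
\end{Lemma}

\begin{proof}
Let $N$ be the number of $i$ with $R(i)>1/4$. Use \eqref{eq:spread} with $\eps=1/12$, and pass from time $\tau$ to time $1$ as in \eqref{eq:transfer}. The Cauchy--Schwarz inequality and Proposition \ref{prop:annulus} then give
\[
\E[N^2]\preceq\int_\CC(1+2|z|)^{-3}\,dz\cdot\int_\CC(1+2|z|)^9g(|z|)\,dz<\infty.
\]
Choose $b\in(1,2]$ with $b\theta>-1$, so that $f^b$ is integrable. For $t\le2$, only indices with $R(i)>1/4$ contribute to $\sum_if(\sqrt t\,R(i))$. By H\"older's inequality and the substitution $r=\sqrt t\,R(i)$,
\[
\E[I^b]\preceq\int_0^2\E[F(t)^b]\,dt\le\E\Big[N^{b-1}\sum_{i:\,R(i)>1/4}\int_0^2f(\sqrt t\,R(i))^b\,dt\Big]\preceq\E[N^b]<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:neg}]
{\bf Step 1.} Suppose $\theta\le-1$, and let $t\in[1/2,1]$. With probability bounded below, and independently of the past, $W$ stays within distance $1/2$ of $W(t)$ during $[t,1]$. In that case every component of $\CC-W([0,t])$ at distance at least $\sqrt t$ from $W(t)$ is still a component at time $1$. Scaling and integrating over $t$, we get
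\[
\E[F(1)]\succeq\E\Big[\sum_{i:\,\operatorname{dist}(W(1),A(i))\ge1}\ \int_{1/2}^1f(\sqrt t\,R(i))\,dt\Big].
\]
The integral is infinite whenever $1<R(i)<\sqrt2$. Apply the support theorem to a smooth curve from $0$ to $-1$ which avoids $B(2,1.2)$ and, by a transversal self-crossing, closes a loop around $2$ inside $B(2,1.3)$. With positive probability, some $A(i)$ then satisfies $B(2,1.1)\subset A(i)\subset B(2,1.4)$ and is at distance at least $1$ from $W(1)$. Hence $\E[F(1)]=\infty$.

\medskip\noindent
{\bf Step 2.} From now on $-1<\theta<0$. We look for a piece of the path which has a random duration but no effect on $F$. Let $t_k=1/2-1/k$, and for $k\ge5$ let $\rho_k=(t_k-t_{k-1})^{1/2}\in(1/k,1/4)$. Consider the event that during $[t_{k-1},t_k]$ the path closes a loop around $W(t_k)$ inside $\{x:\rho_k<|x-W(t_k)|<2\rho_k\}$. These events are independent, and by scaling and the support theorem they have the same positive probability. Let $\kappa\geq 5$ be the index of the first one that occurs, and put $S=t_\kappa$ and $\rho=\rho_\kappa$. Then $S<1/2$ is a stopping time, and $\rho^{-2}\le\kappa^2$ has finite moments of all orders.

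Let $D$ be the closure of $B(W(S),\rho)$, and let $K$ be any compact set containing $W([0,S])$. A component of $\CC-K$ that meets $D$ is enclosed by the loop, so its out-radius is at most $2\rho<1/2$. It follows that
\begin{equation}\label{eq:hidden}
\text{$\CC-K$ and $\CC-(K\cup D)$ have the same bounded components of out-radius $>1/2$.}
\end{equation}
Let $S+\xi$ be the first time after $S$ at which $W$ hits $\partial D$. Let $\CH$ be the $\sigma$-algebra generated by $\kappa$, the path up to time $S$, and the path $W(S+\xi+\cdot)$. By \eqref{eq:hidden}, $F$ is constant on $[S,S+\xi]$, and the function $\wh F(u)=F(S+\xi+u)$, $u\ge0$, is $\CH$-measurable. By the strong Markov property and Lemma \ref{lem:exit}, the conditional law of $\xi$ given $\CH$ has mean $\rho^2/2$ and a density that is $\preceq\rho^{-2}$.

\medskip\noindent
{\bf Step 3.} If $S+\xi\ge1$, then $F$ is constant on $[1/2,1]$, so $F(1)\le2I$. Otherwise $F(1)=\wh F(1-S-\xi)$, and the density bound gives
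\[
\E[F(1)\,\one{S+\xi<1}\mid\CH]\preceq\rho^{-2}\int_0^1\wh F(u)\,du.
\]
The last integral is $\CH$-measurable. It is at most $I$ on the event $\{\xi\le1/2\}$, which has conditional probability at least $1/2$ by Markov's inequality. So the integral is at most $2\E[I\mid\CH]$. Altogether
\[
\E[F(1)]\preceq\E[I]+\E[\rho^{-2}I],
\]
which is finite by Lemma \ref{lem:average} and H\"older's inequality.
\end{proof}

\appendix
\section{Classical facts about planar Brownian motion}

The {\bf support theorem} states that for any continuous $\gamma:[0,t]\to\CC$ with $\gamma(0)=x$ and any $\delta>0$, we have $\bP_x[\sup_{s\le t}|W(s)-\gamma(s)|<\delta]>0$. We apply it to smooth curves $\gamma$ that close a loop around a point by crossing themselves transversally. Every path uniformly close enough to such a curve closes a nearby loop around the same point.

The next lemma concerns the function $g$ of \eqref{eq:g}.

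\begin{Lemma}\label{lem:green}
Let $T$ be the hitting time of $\partial B(0,r)$. For $|x|>r>0$,
\[
\E_x[e^{-T}]=\frac{g(|x|)}{g(r)}.
\]
Moreover, $g(2\eps)\succeq|\log\eps|$ and $g(2\eps)-g(3\eps)\preceq1$ for $0<\eps\le1/6$.
\end{Lemma}

\begin{proof}
Let $0<\delta<r$. By the strong Markov property, the lack of memory of $\tau$ and rotational symmetry,
\[
\bP_x[\,|W(\tau)|<\delta\,]=\bP_x[T<\tau]\cdot\bP_r[\,|W(\tau)|<\delta\,].
\]
Dividing by $\pi\delta^2$ and letting $\delta\to0$ gives $g(|x|)=\E_x[e^{-T}]\,g(r)$.

For $r\le1$, the ranges $t<r^2$ and $t>1$ contribute $O(1)$ to \eqref{eq:g}. On $[r^2,1]$ the exponential differs from $1$ by at most $t+r^2/(2t)$, so replacing it by $1$ changes the integral by $O(1)$. Hence $g(r)=\pi^{-1}|\log r|+O(1)$ on $(0,1]$. Both bounds follow, since $g$ is positive and decreasing.
\end{proof}

The last lemma is needed only in Section \ref{sec:neg}.

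\begin{Lemma}\label{lem:exit}
Let $T$ be the exit time from $B(0,\rho)$ of a Brownian motion started at $0$. Then $T$ is independent of $W(T)$, has mean $\rho^2/2$, and has a density that is $\preceq\rho^{-2}$.
\end{Lemma}

\begin{proof}
By scaling assume $\rho=1$. Rotational symmetry shows that $W(T)$ is uniform on the circle given $T$, and the martingale $|W(t)|^2-2t$ gives the mean. The Laplace transform of $T$ is
\[
\E[e^{-\lambda T}]=\frac1{I_0(\sqrt{2\lambda})}=\prod_{k\ge1}\Big(1+\frac{2\lambda}{j_k^2}\Big)^{-1},
\]
where $I_0$ is the modified Bessel function and $j_1<j_2<\cdots$ are the positive zeros of the Bessel function $J_0$; see \citet{ct}. So $T$ is distributed as a sum of independent exponential variables with rates $j_k^2/2$, and its density is at most $j_1^2/2$.
\end{proof}

\end{document}
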